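# A Subgroup Theorem for Néron Models of Intermediate Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a polarized variation of Hodge structure on an algebraic variety, and pull it back to a curve. We show that every subbundle of its last Hodge quotient lies in a rational subvariation whose height and number of degenerate fibers are bounded linearly by the degree of the subbundle and the genus. The constant does not depend on the curve. Over the projective line, a large gap in the splitting type is therefore always caused by a Hodge class. For a simple abelian variety over $\mathbf C(t)$, all the slopes of the Lie algebra of the Néron model agree up to a factor depending only on the dimension.

## Introduction

Let $\mathbf H=((\mathcal L,F),L_{\mathbf Z})$ be a polarized variation of $\mathbf Z$-Hodge structure of weight $w<0$ on a dense open subset of a smooth projective curve $C$ of genus $g$. Let $\widehat{\mathcal L}$ be the Deligne extension with residues in $[0,1)$. The identity component of the Néron model of the intermediate Jacobians is built from the vector bundle $\widehat{\mathcal L}/F^0\widehat{\mathcal L}$, see [4], [14]. We consider its last quotient
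$$\mathcal V(\mathbf H)=\mathrm{Gr}_F^p\widehat{\mathcal L},\qquad p=\min\{q:\mathrm{Gr}_F^q\mathcal L\ne0\}.$$
For a family of abelian varieties this is the whole Lie algebra of the Néron model. We keep the same $p$ for subvariations of $\mathbf H$.

For a subbundle $K\subset\mathcal V(\mathbf H)$, put $d(K)=-\deg K$. Let $\mathbf H_K$ be the smallest rational subvariation with $K\subset\mathcal V(\mathbf H_K)$. It corresponds to a subfamily of the intermediate Jacobians. Let $s(\mathbf H)$ be the number of points with nontrivial local monodromy. Let $h(\mathbf H)$ be the stable degree of $\bigotimes_q\det F^q$, which is the stable Faltings height in the abelian case.

Now fix a polarized variation $\mathbf H_M$ on a smooth quasi-projective variety $M$, and a finite group $G$ acting on both. We say that $\mathbf H$ is *induced* from $(M,G,\mathbf H_M)$ if it is a pull-back from the orbifold $[M/G]$, see (1.1).

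**Theorem 1.** *There is a constant $A$, depending only on $(M,G,\mathbf H_M)$, such that for every curve $C$, every induced variation $\mathbf H$ on it, and every subbundle $K\subset\mathcal V(\mathbf H)$,*
$$h(\mathbf H_K)+s(\mathbf H_K)\le A\,\bigl(d(K)+\max(g-1,0)\bigr).$$

The genus can be replaced by the gonality if $K$ generates $\mathbf H$ over $\mathbf R$.

**Theorem 2.** *For each $\gamma$ there is a constant $A_\gamma$, depending only on $\gamma$ and $(M,G,\mathbf H_M)$, with the following property. Let $\mathbf H$ be an induced variation on a curve of gonality at most $\gamma$. If $K$ lies in $\mathcal V(\mathbf H')$ for no proper real subvariation $\mathbf H'$, then $h(\mathbf H)\le A_\gamma\,d(K)$.*

**Corollary 1.** *For abelian varieties of dimension $n$ over $\mathbf C(C)$, the two theorems hold with constants depending only on $n$ and on $(n,\gamma)$ respectively. In particular, let $\bigoplus_{i=1}^n\mathcal O(-a_i)$ be the Lie algebra of the Néron model of a simple abelian variety over $\mathbf C(t)$. Then $\max a_i\le A(n)\min a_i$.*

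**Corollary 2.** *There is a constant $B$, depending only on $(M,G,\mathbf H_M)$, with the following property. Let $\mathbf H$ be an induced variation on $\mathbf P^1$, and write $\mathcal V(\mathbf H)=\bigoplus_j\mathcal O(-a_j)$ with $a_1\le a_2\le\cdots$. If $a_{i+1}>Ba_i$, then $\bigoplus_{j\le i}\mathcal O(-a_j)=\mathcal V(\mathbf H')$ for a rational subvariation $\mathbf H'$.*

The inequality $d(K)\ge0$ goes back to Griffiths [15] and Fujita [11], and equality forces $K$ to be flat, see also [5]. Theorem 1 may thus be read as a quantitative theorem of the fixed part. It also resembles the algebraicity criteria for Lie subalgebras in Bost [2], but here the subbundle is allowed to be negative.

The corresponding problem for sections of an abelian scheme is the Lang–Silverman conjecture over function fields. It was proved by Hindry and Silverman [16] for elliptic curves and by Looper and Yap [20] in general. See also Gao and Gu [12], whose appendix gives upper bounds for the slopes of the Lie algebra and of its dual in terms of the height. Our theorems are the infinitesimal counterpart of that conjecture, and they apply also when the intermediate Jacobians are not algebraic. In that case we have not been able to prove the analogous bound for the normal functions themselves, and we obtain nothing on the existence of their singularities, see (3.6).

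From [16] and [20] we take the plan of bounding the number of bad fibers and then applying the Arakelov inequality. The use of a degenerate semipositive form together with Siu's bigness criterion is inspired by the work on the Betti form that began with Gao and Habegger [13]. The main step here is to show that the numerical dimension of $\det K^\vee$ drops along the boundary.

In Section 1 we collect facts about degrees and Hodge metrics. In Section 2 we prove that the numerical dimension drops. In Section 3 we deduce the theorems and their corollaries.

## 1. Degrees and Hodge Metrics

**1.1. Induced variations.** Lattices are assumed torsion-free. The action of $G$ respects the polarization, and need not be faithful on $M$. A variation on an open subset of $C$ is induced from $(M,G,\mathbf H_M)$ if it is obtained by descent from $f^*\mathbf H_M$, where $\widetilde C\to C$ is a connected Galois covering with group $G'\subset G$, and $f:\widetilde C\dashrightarrow M$ is a $G'$-equivariant rational map.

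We write $S$ for the flat Hermitian form given by the polarization. On each Hodge component it agrees with the Hodge metric up to sign. The flat connection is $\nabla+\theta+\theta^*$, where $\nabla$ is the metric connection of $\mathrm{Gr}_F\mathcal L$ and $\theta$ is the Higgs field. We freely use the theorem of the fixed part and the semisimplicity of the monodromy [7], [22].

Suppose the boundary has normal crossings and the local monodromies are unipotent. Then the Deligne extension and its Hodge filtration commute with pull-back. In a frame of any extended Hodge bundle, the Hodge metric and its inverse grow at most like a power of $|\log|t_1\cdots t_l||$, where $t_1\cdots t_l=0$ is the boundary [6], [22].

**1.2. Degrees.** Let $\pi:\widetilde C\to C$ be a Galois covering with group $G'$, on which the local monodromies of $\mathbf H$ become unipotent. Let $\widetilde K\subset\mathcal V(\pi^*\mathbf H)$ be the subbundle generically equal to $\pi^*K$. Set
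$$h(\mathbf H)=\frac1{|G'|}\sum_q\deg F^q\widehat{\pi^*\mathcal L},\qquad d^{\rm st}(K)=-\frac{\deg\widetilde K}{|G'|}.$$
Both numbers are integrals of semipositive curvature forms, so they do not depend on $\pi$. Each term of the first sum is nonnegative, and the total curvature form is a universal multiple of $|\theta|^2$, see [15]. In particular, $h$ does not increase on passing to a subvariation.

The bundle $K$ is the $G'$-invariant part of $\pi_*\widetilde K$. Let $s_K$ be the number of points of $C$ above which the inertia group acts nontrivially on the fiber of $\widetilde K$. Each nontrivial eigenvalue of the inertia contributes a number in $[1/|G'|,1)$ to $d(K)-d^{\rm st}(K)$. Hence
$$d^{\rm st}(K)+s_K/|G'|\ \le\ d(K)\ \le\ d^{\rm st}(K)+s(\mathbf H)\,\mathrm{rank}\,K.\tag{1.2.1}$$
Taking $K=\mathcal V(\mathbf H)$, we get
$$d(\mathcal V(\mathbf H))\le h(\mathbf H)+s(\mathbf H)\,\mathrm{rank}\,\mathbf H.\tag{1.2.2}$$

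The Schwarz lemma for period maps gives the Arakelov inequality (see [7], [21])
$$h(\mathbf H)\le c_0\max\bigl(2g-2+s(\mathbf H),\,0\bigr),\tag{1.2.3}$$
where $c_0$ depends only on the Hodge numbers.

For a nef class $\xi$ on a projective variety, we denote its numerical dimension by $\nu(\xi)$. It does not increase under pull-back by a morphism.

**1.3. Lemma.** *Let $X$ be a smooth projective variety of dimension $m$. Let $\xi$ be a line bundle on $X$ with a metric that is smooth outside a divisor with normal crossings and has curvature form $\omega\ge0$ there. Assume that its local weights are $O(\log|\log|t_1\cdots t_l||)$. Then $\xi$ is nef, and for smooth closed real $(1,1)$-forms $\alpha_i$ on $X$ we have*
$$\int\omega^j\wedge\alpha_1\wedge\cdots\wedge\alpha_{m-j}=\xi^j\cdot[\alpha_1]\cdots[\alpha_{m-j}],$$
*where the integral is taken over the complement of the divisor. In particular, $\nu(\xi)$ is the maximal rank of $\omega$.*

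*Proof.* (Compare [18], §5.) The weights extend to plurisubharmonic functions with zero Lelong numbers, so $\xi$ is nef [8].

Let $\kappa$ be a Kähler form, and write $\omega+\kappa=\kappa'+dd^c\psi$ with $\kappa'$ Kähler. Let $u$ be the logarithm of a smooth norm of the equation of the divisor. For each small $\varepsilon>0$ we have $\varepsilon u-C_\varepsilon\le\psi\le C$. By the monotonicity of the Monge–Ampère mass ([3], Thm. 1.16),
$$\int(\kappa'+\varepsilon\,dd^cu)^m\le\int(\omega+\kappa)^m\le\int\kappa'^m.$$
Letting $\varepsilon\to0$ gives $\int(\omega+\kappa)^m=(\xi+[\kappa])^m$. The formula follows by polarizing in $\kappa$. ∎

**1.4. Lemma.** *Let $\xi,\lambda$ be nef line bundles on a smooth projective variety $X$, with $\xi+\lambda$ big. Let $E$ be a prime divisor with $\nu(\xi|_E)<\nu(\xi)$. Then for each rational $\varepsilon>0$ there is $A$ such that $A\xi+\varepsilon\lambda-E$ is $\mathbf Q$-linearly equivalent to an effective divisor.*

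*Proof.* We follow the proof of Siu's criterion ([19], Thm. 2.2.15). Let $m=\dim X$, and choose $H$ such that $H$ and $H+E$ are very ample. For positive integers $a,e,q$, put $L=a\xi+H$. Then
$$h^0(qL-qeE)\ge h^0(qL)-\sum_{j=0}^{qe-1}h^0(E,qL-jE)\ge h^0(qL)-qe\,h^0(E,qL+qeH).$$
So $L-eE$ is big as soon as $L^m>me\,(L+eH)^{m-1}\cdot E$.

As a polynomial in $a$, the left side has degree $\nu(\xi)$ and positive leading coefficient, while the right side has smaller degree. Thus for each $e$, the class $a\xi+H-eE$ is big when $a$ is large. Now choose $e$ so that $e\varepsilon(\xi+\lambda)-H$ is big. Add the two classes and divide by $e$. ∎

**1.5. Lemma.** *Consider a polarized variation with unipotent monodromy on $(\Delta^*)^l\times\Delta^{m-l}$. Let $N$ be the logarithm of the monodromy around $D_1=\{t_1=0\}$. Let $\delta$ be a single-valued flat section lying in $\mathrm{Im}\,N$. Then the Hodge norm of $\delta$ tends to $0$ at every point of $D_1$.*

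*Proof.* On a holomorphic disk we have
$$\partial\bar\partial|\delta|^2=2(|\theta\delta|^2+|\theta^*\delta|^2),\qquad \partial|\delta|^2=-2\langle\theta\delta,\delta\rangle.$$
So $\log|\delta|$ is plurisubharmonic. By the growth estimate in (1.1), it extends to a plurisubharmonic function on $\Delta^m$.

Since $\delta\in\mathrm{Ker}\,N\cap\mathrm{Im}\,N$, it has negative weight for the monodromy filtration of $N$ centered at $0$. Apply Schmid's norm estimate ([22], Thm. 6.6) on transversal disks. It shows that the extension is $-\infty$ on a dense open subset of $D_1$, and hence on all of $D_1$. The assertion follows from upper semicontinuity. ∎

## 2. Numerical Dimension Along the Degenerate Locus

**2.1. Setting.** Let $\overline Y$ be a smooth connected projective $G$-variety of dimension $m$. Let $D$ be a $G$-stable divisor with simple normal crossings, and put $Y=\overline Y\setminus D$. Let $\mathbf H$ be a $G$-equivariant polarized variation on $Y$ whose monodromy around each component of $D$ is unipotent and nontrivial.

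Let $\mathcal K$ be a $G$-stable subbundle of rank $k>0$ of the lowest Hodge piece $\mathrm{Gr}_F^p\widehat{\mathcal L}$ on $\overline Y$. Put $\xi=\det\mathcal K^\vee$, and let $\omega$ be its curvature form for the Hodge metric.

Let $\widetilde Y$ be the universal covering of $Y$, and let $L$ denote the space of flat sections on it. Let $\Pi\subset GL(L_{\mathbf Z})$ be the monodromy group of the orbifold $[Y/G]$. It contains the monodromy group of $Y$ with finite index.

**2.2. The flat foliation.** The Hodge decomposition identifies the fiber of $\mathcal K$ at $y\in\widetilde Y$ with a subspace $K_y\subset H_y^{p,w-p}\subset L_{\mathbf C}$. This defines a real analytic map
$$\Psi:\widetilde Y\to\mathrm{Grass}(k,L_{\mathbf C}),\qquad y\mapsto K_y.$$

The field $\theta$ vanishes on $H^{p,w-p}$. So for a real tangent vector $v$, the derivative $d\Psi(v)$ is the sum of two orthogonal terms: the second fundamental form $b(v)$ of $\mathcal K$ in $\mathrm{Gr}^p_F\mathcal L$, and $\theta^*(v)|_{K_y}$. By Griffiths' curvature formula, $\omega(v,Jv)$ is a positive multiple of $|b(v)|^2+\bigl|\theta^*(v)|_{K_y}\bigr|^2$. Therefore
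$$\omega\ge0,\qquad \mathrm{Ker}\,\omega=\mathrm{Ker}\,d\Psi.\tag{2.2.1}$$
By Lemma 1.3, the class $\xi$ is nef. Putting $\nu=\nu(\xi)$, the maximal rank of $d\Psi$ is $2\nu$.

Since $K_y$ has pure Hodge type, $S$ is definite on it. The Hodge-orthogonal projection $\pi_y:L_{\mathbf C}\to K_y$ is also the $S$-orthogonal projection. Thus $\pi_y$ and the Hodge metric on $K_y$ depend only on the point $\Psi(y)$.

**2.3. The span of $\mathcal K$.** Let $W\subset L_{\mathbf C}$ be the span of all the $K_y$. It is stable under $\Pi$. By analyticity, it is also the span of the $K_y$ for $y$ in any nonempty open set.

The space $W$ is a complex subvariation. Indeed, by semisimplicity it is the common kernel of those elements of $\mathrm{End}_\Pi(L_{\mathbf C})$ that kill every $K_y$. The Hodge components of such an element are flat, and they kill every $K_y$ because $K_y$ has pure type.

We say that $\mathcal K$ *generates* $\mathbf H$ if no proper $G$-stable rational subvariation contains $W$. In that case
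$$\Pi\ \text{acts faithfully on}\ W.\tag{2.3.1}$$
To see this, let $\Pi_0$ be the kernel of the action. Since $\Pi_0$ is normal, $L_{\mathbf Q}^{\Pi_0}$ is a sum of isotypic components of $L_{\mathbf Q}$. So it is the image of a central idempotent of the semisimple algebra $\mathrm{End}_\Pi(L_{\mathbf Q})$. This algebra carries a Hodge structure compatible with its product, so its central idempotents have type $(0,0)$. Hence $L_{\mathbf Q}^{\Pi_0}$ is a subvariation containing $W$, and therefore $\Pi_0=1$.

**2.4. Proposition.** *Let $Z$ be a connected component of the fixed locus in $Y$ of an element $\sigma\in G$, and assume $\nu(\xi|_{\overline Z})=\nu$. View $\sigma$ as an element of $\Pi$ through its action on a stalk over $Z$. Then $\sigma K_y=K_y$ for all $y\in\widetilde Y$. If moreover $\sigma$ acts trivially on $\mathcal K|_Z$, then it acts trivially on $W$.*

*Proof.* The set $Z$ is smooth. Apply Lemma 1.3 to a resolution of $\overline Z$. It gives a point $z\in Z$ at which $\Psi|_Z$ has rank $2\nu$.

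Then $\Psi$ has constant rank $2\nu$ near $z$, so it maps a neighborhood of $z$ onto a manifold of dimension $2\nu$. The restriction $\Psi|_Z$ is a submersion to this manifold at $z$. Hence for each $y$ near $z$ there is $z'\in Z$ near $z$ with $K_y=K_{z'}$.

The element $\sigma$ preserves $K_{z'}$, and in the second case it fixes $K_{z'}$ pointwise. Both assertions follow by analyticity. ∎

**2.5. Theorem.** *Assume that $\mathcal K$ generates $\mathbf H$. Then $\nu(\xi|_{D_1})<\nu$ for every irreducible component $D_1$ of $D$.*

*Proof.* We may assume $\nu\le m-1$. The logarithm $N$ of the monodromy around $D_1$ commutes with the local monodromy group at each point of $D_1$. So $N$ is a single-valued flat endomorphism on $U\setminus D$, for some connected neighborhood $U$ of the whole of $D_1$. On $U\setminus D$ define the real analytic function
$$\mu(y)=\mathrm{tr}\,(\pi_y\circ N|_{K_y}).$$
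Locally $\mu$ factors through $\Psi$. So $d\mu$ vanishes on $\mathrm{Ker}\,\omega$ by (2.2.1). Since $\omega$ has rank at most $\nu$, this gives
$$d\mu\wedge\omega^\nu=0.\tag{2.5.1}$$
By the Jacobson–Morozov theorem, $N$ lies in the image of $\mathrm{ad}\,N$. Lemma 1.5, applied to $\mathrm{End}\,\mathbf H$, then shows that
$$\mu\ \text{tends to}\ 0\ \text{at every point of}\ D_1.\tag{2.5.2}$$

*Case 1: $\mu$ is not identically zero.* Let $\eta$ be a Kähler form on $\overline Y$, and put $T=\omega^\nu\wedge\eta^{m-1-\nu}$. This is a closed positive form on $Y$, and it has finite mass by Lemma 1.3.

Choose a smooth metric on $\mathcal O(D_1)$ for which the canonical section $s$ has norm $1$ outside a compact subset of $U$. Its curvature form $\alpha$ is supported in $U$, and equals $-dd^c\log|s|^2$ off $D_1$. By Lemma 1.3,
$$\xi^\nu\cdot[\eta]^{m-1-\nu}\cdot D_1=\int T\wedge\alpha.$$

Let $\chi_j:\mathbf C\to[0,1]$ be smooth functions that vanish near $0$ and tend to $1$ pointwise on $\mathbf C\setminus\{0\}$. By (2.5.1), the positive form $\chi_j(\mu)T$ is closed on $U\setminus D$. It has finite mass, so its extension by zero is a closed current on $U$, by the Skoda–El Mir theorem ([9], III.2.3). By (2.5.2), this current vanishes near $D_1$.

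On a neighborhood of its support, $\alpha$ is therefore $dd^c$ of a smooth function with compact support in $U$. Hence $\int\chi_j(\mu)T\wedge\alpha=0$. The zero set of $\mu$ has measure zero, so dominated convergence gives $\int T\wedge\alpha=0$. This proves the assertion in Case 1.

*Case 2: $\mu$ is identically zero.* Let $D_1^\circ$ be the complement in $D_1$ of the other components of $D$. We first show that the metric of $\xi$ is smooth across $D_1^\circ$.

Work in a polydisk centered at any point of $D_1$, with $D_1=\{t_1=0\}$ and $D=\{t_1\cdots t_l=0\}$. Let $\kappa$ be a generator of $\det\mathcal K$. It is a section of the lowest Hodge piece of $\bigwedge^k\mathbf H$. So it is a linear form on the highest Hodge bundle $\mathcal E$ of the dual variation. Normalize the sign of $S$ on the dual variation so that $S$ is positive on $\mathcal E$.

A frame of $\mathcal E$ has the form $\exp(zN)e_a$, where $t_1=e^{2\pi iz}$ and the $e_a$ are holomorphic across $D_1^\circ$. Its Gram matrix is the value at $r=\mathrm{Im}\,z$ of
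$$P(r,t)=\bigl(S(\exp(2irN)e_a,e_b)\bigr)_{a,b}.$$
This is a polynomial in $r$. Its coefficients are real analytic on $\{t_2\cdots t_l\ne0\}$, and they grow at most like a power of $|\log|t_2\cdots t_l||$.

Let $u(r,t)$ be the value of the Hermitian form $P(r,t)^{-1}$ on $\kappa$. It is a rational function of $r$, and $|\kappa|^2=u(\mathrm{Im}\,z,t)$. At $r=\mathrm{Im}\,z$, write $\kappa=S(\,\cdot\,,e)$ with $e\in\mathcal E$. Then
$$\partial u/\partial r=-2i\,S(Ne,e)=2i\,\mu\,u=0.$$
The function $\log|t_1|$ is transcendental over the ring of real analytic germs at a point of $D_1^\circ$. Hence $\partial u/\partial r$ vanishes identically, and $u$ does not depend on $r$.

Now apply the one-variable nilpotent orbit theorem to the disks on which $t_2,\dots,t_m$ are constant. For unipotent monodromy its constants depend only on the period domain ([22], Thm. 4.9 and the remark following it). So there is a single $r_0$ such that $P(r_0,t)$ is positive definite at all points of $D_1^\circ$ in the polydisk.

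It follows that $|\kappa|^2=u(r_0,t)$ is real analytic and positive near $D_1^\circ$. On $D_1^\circ$ it is bounded below by a multiple of $\|P(r_0,t)\|^{-1}$, hence by a negative power of $|\log|t_2\cdots t_l||$. It is also locally bounded above, because $\log|\kappa|$ extends to a plurisubharmonic function on the polydisk.

Thus Lemma 1.3 applies to $\xi|_{D_1}$, and $\nu(\xi|_{D_1})$ is the maximal rank of $\omega|_{D_1^\circ}$. Suppose that this rank equals $\nu$ at a point $x$. Near $x$, the smooth closed form $\omega$ then has constant rank $\nu$. Its kernel defines a foliation whose leaves are complex submanifolds transversal to $D_1$. Every local leaf sufficiently near $x$ meets $D_1$, and stays connected when $D_1$ is removed.

By (2.3.1), $N$ is nonzero on $W$. Let $W^\perp$ be the $S$-orthogonal of $W$, and let $W'$ be a $\Pi$-stable complement of $W^\perp$ in $L_{\mathbf C}$. Since $S$ pairs $W'$ perfectly with $W$, the operator $N$ is nonzero on $W'$. Choose
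$$0\ne\delta\in\mathrm{Ker}\,N\cap NW'.$$
The function $|\pi_y\delta|$ is single-valued near $x$ and locally factors through $\Psi$. So it is constant on each local leaf. It is bounded by the Hodge norm of $\delta$, which tends to $0$ along $D_1$ by Lemma 1.5. Hence $\pi_y\delta=0$ for all $y$ in a nonempty open set. This means $\delta\in W^\perp$, contradicting $0\neq\delta\in W'$. ∎

## 3. Subgroups of Bounded Height

**3.1. Reductions.** We first reduce to the case where the period map of $M$ is an immersion and the monodromy of $M$ is trivial modulo $3$.

We may assume that $M$ is connected. Let $\Gamma$ be the automorphism group of the polarized lattice, $\Gamma(3)$ its congruence subgroup of level $3$, and $\mathcal D$ the period domain. Let $M_3\to M$ be the associated $\Gamma/\Gamma(3)$-torsor.

By [1], Thm. 1.1, the period map $M_3\to\Gamma(3)\backslash\mathcal D$ factors uniquely as a dominant algebraic map to a quasi-projective variety, followed by a closed analytic immersion. By uniqueness, $\Gamma/\Gamma(3)$ acts algebraically on this variety. Stratify the image of $M_3$ by finitely many smooth invariant subvarieties. They are horizontal, being dominated by subvarieties of $M_3$. Every induced variation is induced from one of these strata, with the group $\Gamma/\Gamma(3)$. This gives the reduction.

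Since $\Gamma(3)$ is neat, every pull-back of $\mathbf H_M$ to a smooth algebraic variety now has unipotent local monodromies.

There are finitely many subgroups $G'\subset G$ and finitely many ranks. So we may assume $G'=G$ and fix $k=\mathrm{rank}\,K>0$. A pair $(\mathbf H,K)$ then defines an equivariant rational map $f$ from $\widetilde C$ to the bundle of $k$-planes in $\mathrm{Gr}_F^p\mathcal L$ over $M$.

We argue by Noetherian induction on the closed $G$-stable subsets $T$ of this bundle that contain the image of $f$. The image is irreducible and $G$-stable. So if $T$ is reducible, the image lies in $\bigcap_{\sigma\in G}\sigma T_1$ for some component $T_1$, and this is a smaller $G$-stable subset. We may thus assume that $T$ is irreducible. It is then enough to find a constant that works for all pairs whose image meets a chosen dense $G$-stable open subset of $T$.

Choose a smooth equivariant projective compactification $\overline Y$ of the smooth locus of $T$, with simple normal crossing boundary, on which the tautological bundle extends to a subbundle $\mathcal K\subset\mathrm{Gr}_F^p\widehat{\mathcal L}$. The variation extends across the boundary components with trivial monodromy [15]. Let $D$ be the union of the other components. We are now in the setting of (2.1).

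Put $\lambda=\bigotimes_q\det F^q\widehat{\mathcal L}$. Its curvature form is semipositive, and it is positive on tangent vectors with nonzero image in $M$. The form $\omega$ is positive along the fibers of the Grassmann bundle. By Lemma 1.3, $\lambda$ is nef and $\xi+\lambda$ is big. If the image of $f$ meets the smooth locus of $T$, then $f$ extends to a morphism $\widetilde C\to\overline Y$, and
$$\deg f^*\xi=|G|\,d^{\rm st}(K),\qquad\deg f^*\lambda=|G|\,h(\mathbf H).\tag{3.1.1}$$

**3.2. Proposition.** *Let $Z\subset\overline Y$ be a closed subset such that $\nu(\xi|_{Z'})<\nu$ for each irreducible component $Z'$. For every $\varepsilon>0$ there are a constant $A$ and a dense $G$-stable open subset $T'\subset T$ such that*
$$\#f^{-1}(Z)\le A\,d^{\rm st}(K)+\varepsilon\,h(\mathbf H)$$
*whenever the image of $f$ meets $T'$.*

*Proof.* The hypothesis implies $Z\ne\overline Y$. Take a smooth projective birational model $X\to\overline Y$ on which the inverse image of $Z$ is a divisor $\bigcup_jE_j$. Each $E_j$ maps into a component of $Z$, so $\nu(\xi|_{E_j})<\nu$.

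By Lemma 1.4, for each rational $\varepsilon'>0$ there are $A'$ and an effective $\mathbf Q$-divisor $R$ with
$$R\sim_{\mathbf Q}A'\xi+\varepsilon'\lambda-\sum_jE_j.$$
Choose $T'$ such that $X\to\overline Y$ is an isomorphism over it, and such that it avoids $R$ and the $E_j$. If the image of $f$ meets $T'$, then $f$ lifts to $X$ and
$$\#f^{-1}(Z)\le\sum_j\deg f^*E_j\le A'\deg f^*\xi+\varepsilon'\deg f^*\lambda.$$
Now use (3.1.1). ∎

**3.3. Proof of Theorem 1.** We use induction on the rank of $\mathbf H_M$, for all triples $(M,G,\mathbf H_M)$ at once. Within each rank we use the induction of (3.1).

Suppose that $\mathcal K$ lies in a proper $G$-stable rational subvariation $\mathbf H'$ on $Y$. Then $\mathbf H_K$ is contained in the variation induced from $(Y,G,\mathbf H')$, and the induction on the rank applies. So we may assume that $\mathcal K$ generates the variation on $Y$.

Consider the components of fixed loci of elements $\sigma\in G$ along which $\sigma$ acts trivially on $\mathcal K$ but nontrivially on the local system. Let $Z$ be the union of their closures and of $D$. By Proposition 2.4, (2.3.1) and Theorem 2.5, the set $Z$ satisfies the hypothesis of Proposition 3.2.

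Let $c\in C$ be a point with nontrivial local monodromy, and let $\tilde c\in\widetilde C$ lie above it. Suppose $f(\tilde c)\notin Z$. Then $f(\tilde c)\in Y$. So the local monodromy at $c$ is the action of a generator $\sigma$ of the inertia group on the stalk at $f(\tilde c)$. By the definition of $Z$, this $\sigma$ acts nontrivially on the fiber of $f^*\mathcal K=\widetilde K$. Therefore
$$s(\mathbf H)\le s_K+\#f^{-1}(Z).$$

By (1.2.1) and Proposition 3.2 with $\varepsilon=1/(2c_0)$, there is a constant $A_1$ such that
$$s(\mathbf H)\le A_1d(K)+h(\mathbf H)/(2c_0)$$
for all pairs whose image meets $T'$. Put $g'=\max(g-1,0)$. By (1.2.3) we have $h(\mathbf H)\le c_0(2g'+s(\mathbf H))$. Hence
$$s(\mathbf H)\le2A_1d(K)+2g',\qquad h(\mathbf H)\le c_0\bigl(2A_1d(K)+4g'\bigr).$$
The same bounds hold for the subvariation $\mathbf H_K$. This completes the induction. ∎

**3.4. Proof of Theorem 2.** We prove the stronger inequality $h(\mathbf H)\le A_\gamma\,d^{\rm st}(K)$.

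Let $\rho:C\to\mathbf P^1$ have degree $e\le\gamma$. On an open subset of $\mathbf P^1$, the variation $\rho_*\mathbf H$ is induced from $M^e$, with the group $G^e\rtimes\mathfrak S_e$ and the external direct sum of $e$ copies of $\mathbf H_M$. Replacing $(\mathbf H,K)$ by $(\rho_*\mathbf H,\rho_*K)$ does not change $h$ or $d^{\rm st}$, since these are integrals of curvature forms.

The hypothesis is also preserved. Indeed, let $\mathbf H'\subset\rho_*\mathbf H$ be a real subvariation containing $\rho_*K$. The intersection of $\rho^*\mathbf H'$ with the summand $\mathbf H$ of $\rho^*\rho_*\mathbf H$ contains $K$, so it equals $\mathbf H$. This holds on every sheet of $\rho$, so $\mathbf H'=\rho_*\mathbf H$.

We may thus assume $C=\mathbf P^1$ and apply (3.1). By (2.3), $W+\overline W$ defines a $G$-stable real subvariation on $Y$. If it is proper, no pair satisfying the hypothesis meets the smooth locus of $T$. So we may assume $W+\overline W=L_{\mathbf C}$. In particular, $\mathcal K$ generates the variation.

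Let $\Pi_1\subset\Pi$ be the normal subgroup of elements preserving every $K_y$. It acts unitarily on each $K_y$ and each $\overline{K_y}$, and finitely many of these spaces span $L_{\mathbf C}$. So $\Pi_1$ is bounded. Since it preserves a lattice, it is finite.

The elements of $\Pi_1$ therefore become flat endomorphisms on a finite covering of $Y$. Such an element respects the Hodge structure everywhere if it does so at one point. Those that do form a normal subgroup $\Pi_2$ of $\Pi$. The commutant of $\Pi_2$ is a $G$-equivariant subvariation $\mathbf E$ of the endomorphism variation on $Y$. Let $\mathbf E_C$ be the variation it induces on $C$.

The operator $\Theta$ that multiplies $H^{q,w-q}$ by $q$ commutes with $\Pi_2$, and $[\theta,\Theta]=\theta$. So $|\theta|$ is at most $|\Theta|$ times the norm of the Higgs field of $\mathbf E$. Together with (1.2.3) on $\mathbf P^1$, this gives
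$$h(\mathbf H)\le c_1\,s(\mathbf E_C),\tag{3.4.1}$$
where $c_1$ does not depend on the curve.

Consider the components of fixed loci of elements $\sigma\in G$ along which $\sigma$ acts by an element outside $\Pi_2$. Let $Z$ be the union of their closures and of $D$. At a fixed point, $\sigma$ respects the Hodge structure. So Proposition 2.4 and Theorem 2.5 show that $Z$ satisfies the hypothesis of Proposition 3.2.

The group $\Pi_2$ acts trivially on $\mathbf E$, so $s(\mathbf E_C)\le\#f^{-1}(Z)$. Taking $\varepsilon=1/(2c_1)$ in Proposition 3.2 and using (3.4.1), we get $h(\mathbf H)\le2c_1A\,d^{\rm st}(K)$. ∎

**3.5. Proof of the corollaries.** Let $X$ be an abelian variety of dimension $n$ over $\mathbf C(C)$, and let $\mathbf H$ be given by its first homology. The Lie algebra of the Néron model is $\mathcal V(\mathbf H)$. This is standard for semistable reduction, and follows in general by taking invariants under a Galois group [10]. All the quantities in the theorems depend only on the rational variation.

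By Zarhin's trick [23], $X^8$ is isogenous to a principally polarized abelian variety. So up to isogeny, $\mathbf H^{\oplus8}$ is induced from the moduli space of principally polarized abelian varieties of dimension $8n$ with level $3$ structure, with $G=Sp_{16n}(\mathbf Z/3)$. The subbundle $K^{\oplus8}$ generates $\mathbf H_K^{\oplus8}$, and similarly over $\mathbf R$. This proves the first assertion of Corollary 1.

If $X$ is simple and $C=\mathbf P^1$, take $K=\mathcal O(-\min a_i)$. Then $\mathbf H_K=\mathbf H$, and (1.2.2) gives $\sum a_i\le A(n)\min a_i$. Since all $a_i$ are nonnegative, the second assertion follows.

For Corollary 2, take $K=\bigoplus_{j\le i}\mathcal O(-a_j)$. By Theorem 1 and (1.2.2), there is a constant $B$ with $d(\mathcal V(\mathbf H_K))\le Ba_i$. So $\mathcal V(\mathbf H_K)$ is a sum of bundles $\mathcal O(-a)$ with $0\le a\le Ba_i$. If $a_{i+1}>Ba_i$, these have no nonzero map to $\mathcal O(-a_j)$ for $j>i$. Hence $\mathcal V(\mathbf H_K)=K$. ∎

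**3.6. Remarks.** (i) Let $\varphi:X\to\mathbf P^1$ be a morphism from a smooth projective variety. Assume that over an open subset it is pulled back from a fixed smooth projective family of $n$-folds with $p_g>0$. Then $\varphi_*\omega_{X/\mathbf P^1}$ is dual to $\mathcal V(\mathbf H)$, where $\mathbf H$ is the middle homology of the fibers [17].

Suppose that no rational subvariation cuts out a proper nonzero part of $H^{n,0}$. By Corollary 2, the degrees of all summands of $\varphi_*\omega_{X/\mathbf P^1}$ are then comparable. So once $p_g(X)$ exceeds a bound depending only on the family, the canonical system of $X$ separates the general fibers and induces the complete canonical system on them.

(ii) The genus cannot be omitted in Theorem 1, and "real" cannot be replaced by "rational" in Theorem 2. Take a compact Shimura curve parametrizing abelian fourfolds with an action of a quartic CM field, of signatures $(1,1)$ and $(2,0)$. The definite place gives a flat subbundle $K$ with $d(K)=0$ and $\mathbf H_K=\mathbf H$. This curve has coverings of bounded gonality and arbitrarily large degree, obtained by base change along self-maps of $\mathbf P^1$. On them $h(\mathbf H)$ is unbounded.

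(iii) The constants are not effective, because of the Noetherian induction. The proof uses that $\xi$ is semipositive in all directions. This is why we treat only the last Hodge quotient when the intermediate Jacobians are not algebraic.

(iv) For $w=-1$, it is natural to ask whether Theorem 1 stays true when $K$ is replaced by an admissible normal function and $d(K)$ by its height. For abelian varieties this is the Lang–Silverman problem treated in [20]. The present proof does not give it in general. Lemma 1.4 would have to be applied on the total space of the Néron model, which is not algebraic.

## References

[1] B. Bakker, Y. Brunebarbe and J. Tsimerman, o-minimal GAGA and a conjecture of Griffiths, Inv. Math. 232 (2023), 163–228.

[2] J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IHES 93 (2001), 161–221.

[3] S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, Monge–Ampère equations in big cohomology classes, Acta Math. 205 (2010), 199–262.

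[4] P. Brosnan, G. Pearlstein and M. Saito, A generalization of the Néron models of Green, Griffiths and Kerr (preprint, 2008).

[5] F. Catanese and M. Dettweiler, Answer to a question by Fujita on variation of Hodge structures, Adv. Stud. Pure Math. 74 (2017), 73–102.

[6] E. Cattani, A. Kaplan and W. Schmid, Degeneration of Hodge structures, Ann. Math. 123 (1986), 457–535.

[7] P. Deligne, Un théorème de finitude pour la monodromie, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkhäuser, 1987, pp. 1–19.

[8] J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992), 361–409.

[9] J.-P. Demailly, Complex analytic and differential geometry (online book).

[10] B. Edixhoven, Néron models and tame ramification, Compositio Math. 81 (1992), 291–306.

[11] T. Fujita, On Kähler fiber spaces over curves, J. Math. Soc. Japan 30 (1978), 779–794.

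[12] Z. Gao and K. Gu, Uniformity in rational torsion and small points on abelian varieties (preprint arXiv:2608.22285).

[13] Z. Gao and P. Habegger, Heights in families of abelian varieties and the geometric Bogomolov conjecture, Ann. Math. 189 (2019), 527–604.

[14] M. Green, P. Griffiths and M. Kerr, Néron models and limits of Abel–Jacobi mappings, Compositio Math. 146 (2010), 288–366.

[15] P. Griffiths, Periods of integrals on algebraic manifolds III, Publ. Math. IHES 38 (1970), 125–180.

[16] M. Hindry and J. Silverman, The canonical height and integral points on elliptic curves, Inv. Math. 93 (1988), 419–450.

[17] J. Kollár, Higher direct images of dualizing sheaves II, Ann. Math. 124 (1986), 171–202.

[18] J. Kollár, Subadditivity of the Kodaira dimension: fibers of general type, Adv. Stud. Pure Math. 10 (1987), 361–398.

[19] R. Lazarsfeld, Positivity in algebraic geometry I, Springer, Berlin, 2004.

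[20] N. Looper and J. W. Yap, Uniform boundedness of small points on abelian varieties over function fields (preprint arXiv:2603.23396).

[21] C. Peters, Arakelov-type inequalities for Hodge bundles (preprint arXiv:math/0007102).

[22] W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Inv. Math. 22 (1973), 211–319.

[23] Yu. Zarhin, A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction, Inv. Math. 79 (1985), 309–321.
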